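\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\dg}[1]{\mathbf{#1}}

\begin{document}

\title{Minimal covers and isomorphisms\\ of arithmetical Rogers semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Rogers semilattice of a family of sets at level $n$ consists of the
$\Sigma^0_n$ numberings of the family, ordered by recursive reducibility.
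We answer two open questions about these structures. First, for $n\geq2$,
every element which is not the greatest one has a minimal cover, and even
infinitely many strong minimal covers. This settles a problem which Badaev
and Podzorov had solved for finite families. Second, Podzorov showed that a
nontrivial Rogers semilattice of level $m$ does not occur at level $n$ when
$m\geq n+2$, and it remained open whether $m\geq n+1$ suffices. It does not:
we give an explicit family of r.e.\ sets whose Rogers semilattice at
level~$1$ is isomorphic to that of $\{\{0\},\{1\}\}$ at level~$2$.
\end{abstract}

\section{Introduction}

\noindent
Programming systems are compared by asking whether the programs of one can be
compiled into the other. Rogers \cite{Rog58} turned this comparison into a
semilattice. The G\"odel numberings form its greatest element, while
Friedberg's numberings without repetition \cite{Fri58} are among its minimal
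elements. Such a semilattice can be formed for any uniformly r.e.\ family
\cite{Ers77} and, following Goncharov and Sorbi \cite{GS97}, at any level of
the arithmetical hierarchy. At level $n$ the numberings may be $\Sigma^0_n$,
whereas the translations between them must remain recursive.

Our first question is whether a numbering which can be improved at all can be
improved by a smallest step. Ershov and Lavrov \cite{EL73} showed that this
is so in the r.e.\ many-one degrees, which form the Rogers semilattice of
$\{\emptyset,\{0\}\}$. In 2002, Badaev and Podzorov \cite{BP02} took up the
problem for the levels $n\geq2$. They solved it for finite families. For
general families they found two sufficient conditions for the existence of a
minimal cover and one for the existence of a strong minimal cover. Twenty
years later, Rakymzhankyzy, Bazhenov, Issakhov and Kalmurzayev \cite{RBIK22}
constructed a family which falls outside these conditions although all its
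numberings have minimal covers. We shall show that no condition is needed:
every numbering which is not universal has infinitely many strong minimal
covers (Theorem~\ref{thm:covers}).

Our second question is whether a Rogers semilattice remembers its level.
Badaev, Goncharov and Sorbi \cite{BGS06} proved that a Rogers semilattice of
level $m$ with more than one element is not isomorphic to any Rogers
semilattice of level $n\geq1$ when $m\geq n+3$. Podzorov \cite{Pod08} improved
the bound to $m\geq n+2$. Bazhenov, Ospichev and Yamaleev \cite{BOY19}, who
separated the levels $\Pi^1_n$ of the analytical hierarchy from each other,
record the case $m=n+1$ as open. We shall show that the statement fails for
$n=1$ and $m=2$ (Theorem~\ref{thm:iso}), so that the bound in Podzorov's
theorem cannot be lowered. We do not decide whether two higher adjacent levels
can also share a semilattice. Sections~\ref{sec:partitions}
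and~\ref{sec:covers} treat the first question and the remaining sections,
which are independent of these, treat the second.

\begin{nota}
We write $\varphi_e$ for the $e$-th partial-recursive function, $W_e$ for its
domain, $K$ for the halting set and $K'$ for its jump. The pairing function
satisfies $\pair{x,y}\geq\max\{x,y\}$.

For functions $\alpha,\beta$ with domain $\N$, $\alpha\leq\beta$ means that
$\alpha=\beta\circ f$ for a recursive $f$, and $\alpha\equiv\beta$ means that
$\alpha\leq\beta\leq\alpha$. If every value of $\alpha$ is a value of $\beta$,
then finitely many errors of $f$ do not matter. The join is given by
$(\alpha\oplus\beta)(2x)=\alpha(x)$ and $(\alpha\oplus\beta)(2x+1)=\beta(x)$.
For a nonempty r.e.\ set $W$, $\alpha|W$ denotes $\alpha\circ f$ where $f$ is
any recursive function with range $W$; up to $\equiv$ this does not depend on
$f$. We use the following easy facts without comment:
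\begin{itemize}
\item $\alpha|W\leq\beta$ iff some partial-recursive $\psi$ satisfies
$\alpha(x)=\beta(\psi(x))$ for all $x\in W$;
\item $\alpha|(V\cup W)\equiv(\alpha|V)\oplus(\alpha|W)$;
\item every $\delta\leq\alpha$ is equivalent to some $\alpha|W$.
\end{itemize}
For further background see the books of Ershov \cite{Ers77} and
Soare~\cite{Soa87}.
\end{nota}

\begin{defn}
An \emph{$X$-recursive numbering} of a family $\A$ of sets is a function
$\alpha$ from $\N$ onto $\A$ such that $\{\pair{x,y}:y\in\alpha(x)\}$ is r.e.\
relative to $X$. These numberings, taken modulo $\equiv$ and ordered by
$\leq$, form the \emph{Rogers semilattice} $\R^X(\A)$. For
$X=\emptyset^{(n-1)}$ it is denoted by $\R^0_n(\A)$ and said to be of
\emph{level $n$}. A numbering is \emph{universal} iff it represents the
greatest element. A numbering $\gamma>\alpha$ is a \emph{minimal cover} of
$\alpha$ iff no numbering lies strictly between them. It is a \emph{strong
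minimal cover} iff every numbering $\delta<\gamma$ of $\A$ satisfies
$\delta\leq\alpha$.
\end{defn}

\section{Partitions which r.e.\ sets cannot split}\label{sec:partitions}

\noindent
It is a familiar device to store one numbering at $K$-recursive positions of
another and to fill the other positions with harmless values; see, for
example, \cite{BP02,ST14}. We need to store a whole table in this way, with
each single row at recursive positions.

\begin{defn}
A partition $L_0,L_1,\ldots$ of $\N$ into infinite recursive sets is
\emph{cohesive} iff
\begin{enumerate}
\item[(i)] $K'$ computes from $e$ an index of the function $r_e$ which lists
$L_e$ in ascending order, and
\item[(ii)] every r.e.\ set either meets only finitely many parts or contains
all but finitely many parts.
\end{enumerate}
It \emph{avoids} a partition $M_0,M_1,\ldots$ iff every recursive function
maps the union of all but finitely many $L_e$ into a single $M_d$.
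\end{defn}

\begin{lemma}\label{lem:partition}
For every finite, possibly empty, list of cohesive partitions there is a
cohesive partition which avoids each of them.
\end{lemma}

\begin{proof}
We define infinite recursive sets $\N=R_0\supseteq R_1\supseteq\cdots$. Given
$R_e$, choose an infinite recursive $R\subseteq R_e$ which is contained in
$W_e$ or disjoint from $W_e$.

If $\varphi_e$ is total, do the following for each partition $M_0,M_1,\ldots$
on the list. The r.e.\ set $\varphi_e(R)$ either meets only finitely many
$M_d$ or contains some $M_d$. In both cases there is a $d$ such that
$R\cap\varphi_e^{-1}(M_d)$ is infinite. Replace $R$ by this set.

Now let $R_{e+1}$ consist of every second element of $R$, omitting the least,
and let $L_e=R_e-R_{e+1}$. All choices can be made with oracle $K'$. Each
$L_e$ is infinite and recursive. Since $\min R_e<\min R_{e+1}$, the sets $L_e$
partition $\N$ and $R_{e+1}=\bigcup_{d>e}L_d$. The remaining conditions hold
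by the choice of $R$.
\end{proof}

\noindent
The map $(e,m)\mapsto r_e(m)$ is only $K'$-recursive. One jump can be saved at
the price of finitely many changes in each row.

\begin{lemma}\label{lem:positions}
For every cohesive partition there is a one-one $K$-recursive function $T$
with $T(e,m)\geq\max\{e,m\}$ such that, for each $e$, the equation
$T(e,m)=r_e(m)$ holds for almost all $m$.
\end{lemma}

\begin{proof}
By the Limit Lemma, $K$ computes indices of partial-recursive functions
$\rho_{e,x}$ such that, for each $e$, $\rho_{e,x}=r_e$ for almost all $x$. Let
the \emph{address} of $x$ be the lexicographically least pair $(e,m)$ with
$e,m\leq x$ and $\rho_{e,x}(m)=x$, if there is one. Addresses can be computed
with oracle $K$. For each $e$ and almost all $m$, the address of $r_e(m)$ is
$(e,m)$.

Define $T(e,m)$ by induction on $\pair{e,m}$. If $\rho_{e,m}(m)$ is defined,
has address $(e,m)$ and is not yet a value of $T$, let $T(e,m)$ be this
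number. Otherwise let $T(e,m)$ be the least number which is not yet a value of
$T$ and has an address $(e',m')$ with $e'>\pair{e,m}$. Then $T$ is one-one and
$K$-recursive and satisfies the lower bound.

Fix $e$. The second clause uses up only finitely many numbers whose address
begins with $e$, and the first clause uses a number only for its own address.
Hence for almost all $m$ the first clause applies and gives $T(e,m)=r_e(m)$.
\end{proof}

\section{Numberings which have covers}\label{sec:covers}

\noindent
Throughout this section $X\geq_{\mathrm T}K$ and $\alpha$ is an $X$-recursive
numbering of a family $\A$. Fix a cohesive partition $L_0,L_1,\ldots$ and a
function $T$ as in Lemma~\ref{lem:positions}. Note that $m\mapsto T(e,m)$ is
recursive for each $e$.

A \emph{table} is a uniformly $X$-r.e.\ array $\theta(e,m)$ of members of $\A$
such that each row $m\mapsto\theta(e,m)$ is reducible to $\alpha$. The
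reductions need not be uniform in $e$. For a table $\theta$ let
\[
\gamma_\theta(x)=
\begin{cases}
\theta(e,m)&\text{if $x=T(e,2m)$,}\\
\alpha(m)&\text{if $x=T(e,2m+1)$,}\\
\alpha(0)&\text{if $x$ is not in the range of $T$.}
\end{cases}
\]
The lower bound on $T$ makes its range $K$-recursive, so $\gamma_\theta$ is an
$X$-recursive numbering of $\A$. Furthermore, $\alpha\leq\gamma_\theta$ and
$\gamma_\theta|L_e\leq\alpha$ for every $e$.

\begin{lemma}\label{lem:dichotomy}
Either $\gamma_\theta\leq\alpha$ or $\gamma_\theta$ is a strong minimal cover
of $\alpha$.
\end{lemma}

\begin{proof}
Let $\delta\leq\gamma_\theta$ be a numbering of $\A$, say
$\delta\equiv\gamma_\theta|W$. If $W$ meets only finitely many parts, then
$\delta\leq\alpha$. Otherwise $W$ contains the recursive set
$R=\bigcup_{d\geq e}L_d$ for some $e$. As
$\alpha(m)=\gamma_\theta(r_e(2m+1))$ for almost all $m$, it follows that
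$\alpha\leq\delta$. Hence
$\gamma_\theta\leq\alpha\oplus(\gamma_\theta|R)\leq\delta$.
\end{proof}

\noindent
It remains to make $\gamma_\theta\not\leq\alpha$. Given $\beta\not\leq\alpha$,
one would like to copy $\beta$ into a row until a proposed reduction is seen
to fail. But such a failure is never seen at a finite stage, and a set once
begun cannot be withdrawn. We therefore fill the row with sets named by
$\alpha$-indices. These indices are chosen so that, if the proposed reduction
is correct, they turn out to name $\beta(0),\beta(1),\ldots$.

\begin{lemma}\label{lem:escape}
If $\gamma_\theta\leq\alpha$ for every table $\theta$, then $\alpha$ is
universal.
\end{lemma}

\begin{proof}
Write $t(e,m)=T(e,2m)$. By hypothesis, for every table $\theta$ there is a $j$
such that
\begin{equation}\label{eq:absorb}
\varphi_j\text{ is total and }\theta(e,m)=\alpha(\varphi_j(t(e,m)))
\text{ for all }e,m.
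\end{equation}
Let $\beta$ be any $X$-recursive numbering of $\A$. We first observe that for
every $X$-recursive, nondecreasing and unbounded function $\ell$ there is an
$i$ such that
\begin{equation}\label{eq:staircase}
\varphi_i\text{ is total and }\beta(m)=\alpha(\varphi_i(t(\ell(m),m)))
\text{ for all }m.
\end{equation}
Indeed, consider the array with entry $\beta(m)$ at $(\ell(m),m)$ and
$\alpha(0)$ elsewhere. Each of its rows is almost constant. So it is a table
and \eqref{eq:absorb} applies to it.

Let $\theta_u$ be the $u$-th uniformly $X$-r.e.\ array of sets. The assertion
that $\theta_u$ and $j$ satisfy \eqref{eq:absorb} is $\Pi^0_2$ relative to
$X$. Hence there are uniformly $X$-recursive nondecreasing functions
$\ell_{u,j}$ such that $\ell_{u,j}$ is unbounded iff this assertion holds. By
the Recursion Theorem relative to $X$, there is a $u$ such that for all
$i,j,m$, writing $z=t(\ell_{u,j}(m),m)$,
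\[
\theta_u(\pair{i,j},m)=
\begin{cases}
\alpha(\varphi_i(z))&\text{if $\varphi_i(0),\ldots,\varphi_i(z)$ are all
defined,}\\
\alpha(0)&\text{otherwise.}
\end{cases}
\]

Suppose that every $\ell_{u,j}$ is bounded, and consider the row $\pair{i,j}$.
If $\varphi_i$ is not total, then the row is almost constant because
$z\geq m$. If $\varphi_i$ is total and $d$ is the final value of $\ell_{u,j}$,
then the row almost always equals $\alpha(\varphi_i(t(d,m)))$. In both cases
it is reducible to $\alpha$. Thus $\theta_u$ is a table and satisfies
\eqref{eq:absorb} for some $j$. But then $\ell_{u,j}$ is unbounded, a
contradiction.

So some $\ell_{u,j}$ is unbounded, and \eqref{eq:absorb} holds for $\theta_u$
and this $j$. Take $i$ as in \eqref{eq:staircase} for $\ell=\ell_{u,j}$. Then
\[
\beta(m)=\theta_u(\pair{i,j},m)=\alpha(\varphi_j(t(\pair{i,j},m)))
\]
for all $m$. Since $m\mapsto t(\pair{i,j},m)$ is recursive, $\beta\leq\alpha$.
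\end{proof}

\begin{thm}\label{thm:covers}
Let $X\geq_{\mathrm T}K$. Every $X$-recursive numbering which is not universal
has infinitely many pairwise inequivalent strong minimal covers. In
particular, for $n\geq2$, an element of $\R^0_n(\A)$ has a minimal cover iff
it is not the greatest element.
\end{thm}

\begin{proof}
Let $\alpha$ be not universal. By Lemma~\ref{lem:partition} there is an
infinite sequence of cohesive partitions, each avoiding the earlier ones. By
Lemmas~\ref{lem:dichotomy} and~\ref{lem:escape}, the $k$-th partition yields a
strong minimal cover $\gamma_k$ of $\alpha$ whose restriction to each part is
reducible to $\alpha$.

Suppose that $f$ reduces $\gamma_k$ to $\gamma_j$, where $j<k$. Then $f$ maps
the union $R$ of almost all parts of the $k$-th partition into one part $M$ of
the $j$-th. Hence $\gamma_k|R\leq\gamma_j|M\leq\alpha$. Adding the finitely
many remaining parts gives $\gamma_k\leq\alpha$, which is false.
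\end{proof}

\noindent
Khutoretskii \cite{Khu71} proved the next statement for recursive numberings,
and Faizrahmanov \cite{Fai19} gave sufficient conditions for it in the
presence of an oracle.

\begin{cor}
Let $X\geq_{\mathrm T}K$ and let $\beta\not\leq\alpha$ be $X$-recursive
numberings of $\A$. Then $\A$ has an $X$-recursive numbering $\gamma>\alpha$
with $\beta\not\leq\gamma$.
\end{cor}

\begin{proof}
Take a strong minimal cover of $\alpha$ which is not equivalent to $\beta$.
\end{proof}

\section{A semilattice which occurs on two levels}

\noindent
We now turn to the second question. Let $\F=\{F_0,F_1,\ldots\}\cup\{F_\infty\}$,
where
\[
F_s=\{2x:x<s\}\cup\{2s+1\}\quad\text{and}\quad F_\infty=\{2x:x\in\N\}.
\]

\begin{thm}\label{thm:iso}
The semilattices $\R^0_1(\F)$ and $\R^0_2(\{\{0\},\{1\}\})$ are isomorphic.
\end{thm}

\noindent
The second semilattice is that of the $\Delta^0_2$ many-one degrees, so it is
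not trivial. Podzorov \cite{Pod07}, building on work of Ershov \cite{Ers75}
and Denisov \cite{Den78}, proved it isomorphic to the semilattice of the
incomplete r.e.\ many-one degrees. We follow their scheme of extending
isomorphisms between principal ideals back and forth. What has to be added is
an extension theorem for $\F$. Our proof of it covers both semilattices at
once.

It is convenient to place both inside one structure. Consider the
$K$-recursive functions from $\N$ to $\N\cup\{\infty\}$. Let $\nu(0)=\infty$
and $\nu(s+1)=s$, and define \emph{degrees} of such functions by
\[
\deg(\alpha)\leq\deg(\beta)\iff\alpha\leq\beta\oplus\nu.
\]
The degrees form an upper semilattice whose least element $\dg0$ consists of
the recursive functions. We put $\deg(\alpha|\emptyset)=\dg0$. The degrees
below $\deg(\alpha)$ are then exactly the degrees $\deg(\alpha|W_e)$. The
semilattice is \emph{distributive}: if $\dg w\leq\dg x\vee\dg y$, then
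$\dg w=\dg x_1\vee\dg y_1$ for some $\dg x_1\leq\dg x$ and
$\dg y_1\leq\dg y$. To see this, split the arguments of a reduction according
to the summand into which they are mapped.

Call $\alpha$ a \emph{clock} iff $\{\pair{x,s}:s\in\N\wedge\alpha(x)=s\}$ is
recursive. Let $\dg C$ be the set of degrees of clocks and $\dg S$ the set of
degrees of $\{0,1\}$-valued $K$-recursive functions. Both sets are closed
downwards and under joins.

\begin{prop}\label{prop:ideals}
$\R^0_1(\F)\cong\dg C$ and $\R^0_2(\{\{0\},\{1\}\})\cong\dg S$.
\end{prop}

\begin{proof}
If $\alpha$ is a clock, then the sets $F_{\alpha(x)}$ are uniformly r.e.
Conversely, if they are uniformly r.e., one decides whether $\alpha(x)=s$ by
waiting until $2s$ or an odd number appears in $F_{\alpha(x)}$. So the
recursive numberings of $\F$ correspond to the clocks with range
$\N\cup\{\infty\}$. Such a clock $\beta$ satisfies $\nu\leq\beta$, since one
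can search for an $x$ with $\beta(x)=s$. Thus $\deg(\alpha)\leq\deg(\beta)$
iff $\alpha\leq\beta$. Every clock $\alpha$ has the same degree as the
surjective clock $\alpha\oplus\nu$.

Likewise, the $K$-recursive numberings of $\{\{0\},\{1\}\}$ correspond to the
$K$-recursive functions with range $\{0,1\}$. Between these the summand $\nu$
makes no difference, and each degree in $\dg S$ contains one of them.
\end{proof}

\noindent
A \emph{name} of a degree is an index which computes one of its members with
oracle $K$. On names, the join is recursive and the order is $\Sigma^0_3$,
that is, r.e.\ relative to $K'$. From a name of $\dg a$ one can list names for
all members of the interval $[\dg0,\dg a]$. Call a map between sets of degrees
\emph{effective} iff it is induced by a partial $K'$-recursive function on
names. The inverse of an effective isomorphism between two such intervals is
effective, as it can be found by search.

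\begin{thm}\label{thm:extension}
Let $\dg I$ be $\dg C$ or $\dg S$. Let $\dg a\leq\dg g$ be any degrees, let
$\dg a^*\in\dg I$ and let $\iota:[\dg0,\dg a]\to[\dg0,\dg a^*]$ be an
effective isomorphism. Then $\iota$ extends to an effective isomorphism from
$[\dg0,\dg g]$ onto $[\dg0,\dg g^*]$ for some $\dg g^*\in\dg I$.
\end{thm}

\noindent
The next two sections prove this theorem.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
List the countable sets $\dg C$ and $\dg S$ and begin with the map
$\dg0\mapsto\dg0$. Apply Theorem~\ref{thm:extension} alternately to the
current map and to its inverse. Each time take $\dg g$ to be the join of
$\dg a$ with the next member of $\dg C$ or $\dg S$, respectively. The union of
the resulting maps is an isomorphism from $\dg C$ onto $\dg S$. Now use
Proposition~\ref{prop:ideals}.
\end{proof}

\section{Conditions for extending an isomorphism}

\noindent
Fix $\dg I,\dg a,\dg g,\dg a^*$ and $\iota$ as in
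Theorem~\ref{thm:extension}. As in Lachlan's work on initial segments
\cite{Lac70,Lac72}, we approximate $[\dg0,\dg g]$ by finite distributive
lattices. This relies on the following fact of Ershov \cite{Ers77} and
Pudl\'ak \cite{Pud85}: every finite subset of a distributive upper semilattice
with least element is contained in a finite distributive subsemilattice. In
the next lemma, homomorphisms preserve joins, least elements and greatest
elements.

\begin{lemma}\label{lem:lattices}
There is a $K'$-recursive sequence of finite distributive lattices $D_k$ and
homomorphisms $h_k:D_k\to D_{k+1}$ and $v_k:D_k\to[\dg0,\dg g]$ with
$v_{k+1}\circ h_k=v_k$ such that the following hold. Here $c^k$ denotes the
image in $D_k$ of an element $c\in D_j$ with $j\leq k$.
\begin{enumerate}
\item[(i)] $D_0$ is a chain $0<a<1$ and $v_0(a)=\dg a$.
\item[(ii)] Every degree below $\dg g$ is in the range of some $v_k$.
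\item[(iii)] If $v_j(c)\leq v_j(d)$, then $c^k\leq d^k$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the sequence up to $D_k$, search for $D_{k+1}$ and homomorphisms
$h_k,v_{k+1}$ with $v_{k+1}\circ h_k=v_k$ which meet two demands. The range of
$v_{k+1}$ must contain the $k$-th degree in a fixed list of $[\dg0,\dg g]$.
Also $c^{k+1}\leq d^{k+1}$ must hold whenever $j\leq k$ and $K'$ has
enumerated the inequality $v_j(c)\leq v_j(d)$ within $k$ steps. All these
conditions are r.e.\ relative to $K'$. They are satisfied by a sufficiently
large finite distributive subsemilattice of $[\dg0,\dg g]$, with $h_k=v_k$ and
$v_{k+1}$ the inclusion. So the search terminates.
\end{proof}

\noindent
We regard the $D_k$ as disjoint and write $v$ for each $v_k$. Let $P_k$ be the
set of nonzero join-irreducible elements of $D_k$; we call them \emph{types}.
Every element of $D_k$ is the join of the types below it, and a type which is
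below a join is below one of its terms.

A type $p\in P_k$ is \emph{old} if $p\leq a^k$ and \emph{new} otherwise. If
$q\in P_{k+1}$ and $q\leq h_k(p)$, then $q$ is a \emph{successor} of $p$ and
$p$ is a \emph{predecessor} of $q$. By induction, a chain of successors leads
from $p\in P_j$ to $q\in P_k$ iff $q\leq p^k$. Successors of old types are
old. Every type outside $P_0$ has a predecessor, because $h_k$ preserves the
greatest element. Call a type \emph{relevant} iff it is the type $1\in P_0$ or
a successor of a new type. Then all new types are relevant.

\begin{lemma}\label{lem:criterion}
Let $\beta$ be $K$-recursive. Suppose that $K'$ computes for every relevant
type $p$ an index of an r.e.\ set $U_p$, where $U_1=\N$. Put
$\dg b_p=\deg(\beta|U_p)$ for new $p$ and $\dg b_p=\iota(v(p))$ for old $p$.
Assume that for every $k$ and every new $p\in P_k$:
\begin{enumerate}
\item[(a)] $\deg(\beta|U_q)=\dg b_q\leq\dg b_p$ for every successor $q$ of
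$p$;
\item[(b)] $U_p$ is covered by the sets $U_q$ of its successors and an r.e.\
set $N$ with $\deg(\beta|N)=\dg0$;
\item[(c)] $\deg(\beta|(U_p\cap W_k))$ is $\dg0$ or $\dg b_p$;
\item[(d)] if $c\in D_k$ and $v(p)\not\leq v(c)\vee\dg a$, then
$\dg b_p\not\leq\dg a^*\vee\bigvee\{\dg b_r:r\in P_k,\ r\leq c\}$.
\end{enumerate}
Then $\iota$ extends to an effective isomorphism from $[\dg0,\dg g]$ onto
$[\dg0,\deg(\beta)]$.
\end{lemma}

\begin{proof}
For $c\in D_k$ let $\Phi_k(c)=\bigvee\{\dg b_p:p\in P_k,\ p\leq c\}$. This map
preserves joins and the least element. Each $\dg b_p$ is the join of the
$\dg b_q$ over the successors $q$ of $p$. For new $p$ this follows from (a)
and (b), and for old $p$ it holds because $\iota$ preserves joins. Hence
$\Phi_k=\Phi_{k+1}\circ h_k$. By Lemma~\ref{lem:lattices}, the equation
$\Phi(v(c))=\Phi_k(c)$ defines an effective join-preserving map $\Phi$ on
$[\dg0,\dg g]$. It satisfies $\Phi(v(p))=\dg b_p$ for all types $p$; in
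particular $\Phi(\dg g)=\deg(\beta)$. It extends $\iota$, since every degree
below $\dg a$ has the form $v(c)$ with $c\leq a^k$ for some $k$.

Next we show that
\begin{equation}\label{eq:onto}
\dg w\leq\Phi(\dg y)\implies\dg w=\Phi(\dg z)\text{ for some }\dg z\leq\dg y.
\end{equation}
By distributivity it suffices to treat $\dg y=v(p)$ with $p\in P_j$. If $p$ is
old, use that $\iota$ is an isomorphism. If $p$ is new, then
$\dg w=\deg(\beta|W_k)$ for some $W_k\subseteq U_p$, and by padding we may
take $k\geq j$. Applying (b) repeatedly, cover $U_p$ by an r.e.\ set on which
$\beta$ has degree $\dg0$ and finitely many sets $U_q$ with $v(q)\leq v(p)$,
where each $q$ is either old and relevant or a new member of $P_k$. Then
$\dg w$ is the join of the degrees $\deg(\beta|(U_q\cap W_k))$. For old $q$
this degree lies below $\iota(v(q))$ by (a). For new $q$ it is $\dg0$ or
$\dg b_q$ by (c). Either way it is the image under $\Phi$ of a degree below
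$v(q)$, which proves \eqref{eq:onto}.

Furthermore,
\begin{equation}\label{eq:reflect}
\Phi(\dg x)\leq\Phi(\dg y)\implies\dg x\leq\dg y\vee\dg a.
\end{equation}
To see this, choose $k$ with $\dg x$ and $\dg y$ in the range of $v_k$. If
$\dg x\not\leq\dg y\vee\dg a$, then some $p\in P_k$ has $v(p)\leq\dg x$ and
$v(p)\not\leq\dg y\vee\dg a$. This $p$ is new, and $\dg b_p\leq\Phi(\dg x)$
while $\dg b_p\not\leq\Phi(\dg y)$ by (d).

Finally, let $\Phi(\dg x)\leq\Phi(\dg y)$. By \eqref{eq:reflect} and
distributivity, $\dg x=\dg x_1\vee\dg x_2$ with $\dg x_1\leq\dg y$ and
$\dg x_2\leq\dg a$. By \eqref{eq:onto}, $\Phi(\dg x_2)=\Phi(\dg z)$ for some
$\dg z\leq\dg y$. As $\Phi(\dg z)\leq\Phi(\dg a)$, \eqref{eq:reflect} gives
$\dg z\leq\dg a$. Since $\iota$ is one-one, $\dg x_2=\dg z$, and so
$\dg x\leq\dg y$. Thus $\Phi$ is an order embedding, and by \eqref{eq:onto}
its range is $[\dg0,\deg(\beta)]$.
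\end{proof}

\section{Building the extension}

\noindent
Fix $\alpha$ of degree $\dg a^*$ which is a clock if $\dg I=\dg C$ and
$\{0,1\}$-valued if $\dg I=\dg S$. We build a function $\beta$ of the same
kind which satisfies Lemma~\ref{lem:criterion}. Write
$\tau=\beta\oplus(\alpha\oplus\nu)$, so that $\tau(2y)=\beta(y)$.

Each $U_p$ will be a union of finite blocks on which $\beta$ is constant. A
block of type $q$ is glued together from blocks of the new predecessors of
$q$. Since the types are known only to $K'$, they are guessed on a tree, and
numbers spent on wrong guesses are frozen. For a clock, the stage at which a
number is frozen is its value. Hence one can diagonalise just by choosing that
stage.

\medskip\noindent
\emph{Plans.} For each old type $q$, $K'$ finds a recursive function $f_q$
with $\deg(\alpha\circ f_q)=\iota(v(q))$. Assign, recursively in $K'$, to each
triple $(p,c,e)$ with $p\in P_j$, $c\in D_j$ and $e\in\N$ its own level $k>j$.
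If $p^k\not\leq c^k\vee a^k$, choose $q\in P_k$ with $q\leq p^k$ and
$q\not\leq c^k\vee a^k$, and call $(q,e)$ the \emph{task} of level $k$. Note
that this $q$ is new.

A \emph{plan} is a finite object which lists some types, marks each as old or
new, and gives each a set of predecessors. It also gives an index of a
partial-recursive function $f_q$ for each old type $q$, and at most one task
$(q,e)$ with $q$ new. We code plans so that the plan with code $d$ has at most
$d$ types. The \emph{true plan} of level $k$ lists the relevant types in
$P_k$, their new predecessors, the functions $f_q$ chosen above and the task
of level $k$, if any. Its code is a $K'$-recursive function of $k$, and this
function has a $\Sigma^0_3$ graph. So there are uniformly r.e.\ sets $V_{k,i}$
such that $d$ codes the true plan of level $k$ iff $V_{k,\pair{d,w}}$ is
infinite for some $w$.

\medskip\noindent
\emph{The tree.} The root has level $0$ and carries the true plan of level
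$0$. Let $\sigma$ be a node of level $k$. Its children have level $k+1$. They
are the pairs $(i,Q)$ where $Q$ is a set of new types of $\sigma$,
$i=\pair{d,w}$, and $d$ codes a plan in which the predecessors of each type
form a nonempty set of new types of $\sigma$. This child carries the plan $d$.
The children are ordered by $i$ and, for equal $i$, in a fixed way with larger
sets $Q$ first. Each child has only finitely many earlier siblings.

Nodes receive \emph{blocks}, which are nonempty finite sets labelled with a
type. A node keeps some of its blocks in a \emph{stock} and may \emph{reserve}
them for a child. Numbers may be \emph{frozen}, which is permanent. To freeze
a block is to freeze its members, and a block is \emph{live} iff it has no
frozen member. When a node is \emph{reset}, it and its descendants give up all
their blocks, targets and bans, and the reservations made for it are released.

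\medskip\noindent
\emph{Stage $s$.} The root is visited and receives the block $\{s\}$ of type
$1$. A visited node $\sigma$ of level $k$ takes the following steps, referring
to its own plan and counting blocks from its last reset.
\begin{enumerate}
\item It sorts the blocks just received. The $m$-th block of an old type $q$
becomes a \emph{coding block} for $f_q(m)$. If $\sigma$ has a task $(q,e)$,
then the first block of type $q$ becomes its \emph{witness}. Any other block
enters the stock, unless it contains a number $\leq k$ or a number banned by
$\sigma$; in that case it is frozen.

\item Suppose that $\sigma$ has a task $(q,e)$ and a witness $C$ without a
target. Suppose also that for some $x\in C$, $\varphi_e(x)$ converges within
$s$ steps to a number $z\notin\{2y:y\in C\}$. Then one such $z$ becomes the
\emph{target} of $C$. The node freezes its whole stock and resets all its
children. If $z=2y$, it also \emph{bans} $y$.

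\item A child $(i,Q)$ with $i\leq s$ is \emph{ready} iff both of the following
hold.
\begin{itemize}
\item The number of elements enumerated into $V_{k+1,i}$ by stage $s$ exceeds
the number of previous visits to this child.
\item For each new type $p$ of $\sigma$, the stock has at least $i$ live
blocks of type $p$ which are not reserved for this child or an earlier one and
which, if $p\in Q$, meet $W_{k,s}$.
\end{itemize}
If $k\geq s$ or no child is ready, the visits of this stage end. Otherwise
take the first ready child and reset all later children. For each type $q$ of
this child, form one block of type $q$ as the union of one block of each of
its predecessor types. Use only blocks as in the second condition, and each at
most once; there are enough since the child has at most $i$ types. Reserve the
blocks used for the child and freeze all unreserved blocks in the stock. Then
visit the child, which receives the blocks just formed.
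\end{enumerate}

\noindent
\emph{Values if $\dg I=\dg C$.} Let $\beta(x)$ be the stage at which $x$
becomes frozen, and $\infty$ if there is none. Two further actions follow the
visits of stage $s$. First, freeze every coding block whose number $f_q(m)$
has converged within $s$ steps and satisfies $\alpha(f_q(m))\leq s$. Second,
consider the live witnesses with a target $z$ for which $\tau(z)=s$ does not
hold at this point. This can be decided, as $\alpha\oplus\nu$ is a clock. If
there are any, freeze the one which got its target first. The construction is
recursive, so $\beta$ is a clock.

\medskip\noindent
\emph{Values if $\dg I=\dg S$.} Fix a recursive $\{0,1\}$-valued approximation
to $\alpha$. Every number starts with value $0$ and returns to $0$ whenever a
block containing it is received by a node. A frozen number has value $0$
forever. At the end of stage $s$, each node visited at that stage updates its
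live coding blocks and its witness, if live. A coding block gets the current
approximation to $\alpha(f_q(m))$, provided that $f_q(m)$ has converged. A
witness with target $z$ gets the value $1$ if the current approximation to
$\tau(z)$ is $0$, and the value $0$ otherwise. Let $\beta(x)$ be the limit of
the values of $x$; Lemma~\ref{lem:values} shows that it exists.

\medskip\noindent
At every moment the blocks held by one node are pairwise disjoint, and each
block held by a child is a union of blocks reserved for that child. A
reservation is released only by a reset. Consequently, as long as a node is
not reset, only that node and its descendants freeze members of its blocks or
change their values, and they always treat each of these blocks as a whole.

\begin{lemma}\label{lem:path}
There is a path $\sigma_0,\sigma_1,\ldots$ from the root on which
$\sigma_{k+1}$ is the first child of $\sigma_k$ that is visited infinitely
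often. Each $\sigma_k$ carries the true plan of level $k$ and is reset only
finitely often.
\end{lemma}

\begin{proof}
Assume this up to $\sigma_k$. After its last reset, $\sigma_k$ chooses a
target at most once. It receives infinitely many disjoint live blocks of each
of its new types, and almost all of them enter the stock. Choose
$i=\pair{d,w}$ with $V_{k+1,i}$ infinite. Then $d$ codes the true plan, so
$(i,\emptyset)$ is a child of $\sigma_k$.

Suppose that no child up to and including $(i,\emptyset)$ is visited
infinitely often. From some stage on, none of them is visited and
$(i,\emptyset)$ meets the first condition for readiness. If a later child were
then ready, $(i,\emptyset)$ would be ready too. So no child is visited at all.
But then live unreserved blocks of every new type pile up in the stock and
$(i,\emptyset)$ becomes ready, a contradiction.

Hence $\sigma_{k+1}=(i',Q)$ exists. The set $V_{k+1,i'}$ is infinite, so this
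child carries the true plan. Its earlier siblings are visited only finitely
often, so it is reset only finitely often.
\end{proof}

\noindent
From now on, a \emph{block of $\sigma_k$} is one received after the last reset
of $\sigma_k$. For a relevant $p\in P_k$, a \emph{$p$-block} is such a block
of type $p$, and $U_p$ is the union of the $p$-blocks. The oracle $K'$ can
find $\sigma_k$ and its last reset, and therefore an r.e.\ index of $U_p$.
Clearly $U_1=\N$.

Every visit to $\sigma_{k+1}$ freezes the stock of $\sigma_k$ except for the
blocks reserved for $\sigma_{k+1}$ or an earlier sibling. This gives the
following observation.
\begin{quote}
$(*)$ Every block of $\sigma_k$ of new type is eventually frozen or contained
in a block of $\sigma_{k+1}$, apart from the witness and finitely many blocks
which are permanently reserved for earlier siblings of $\sigma_{k+1}$.
\end{quote}

\begin{lemma}\label{lem:values}
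The function $\beta$ is well defined, $\deg(\beta)\in\dg I$, and $\beta$ is
constant on each block of each $\sigma_k$. If the witness of $\sigma_k$ gets a
target $z$, then the value of $\beta$ on it differs from $\tau(z)$.
\end{lemma}

\begin{proof}
A block of $\sigma_k$ is live when received, has value $0$ at that moment if
$\dg I=\dg S$, and is afterwards treated as a whole. This gives constancy.

Let $\dg I=\dg C$. Only finitely many witnesses got a target before the
witness $C$ of $\sigma_k$ did, and $\tau(z)=s$ holds for at most one $s$. So
$C$ is frozen as the last action of some stage $s$ at which $\tau(z)=s$ did
not hold. Since $z\notin\{2y:y\in C\}$, that action does not make it hold.
Thus $\beta$ has the value $s\neq\tau(z)$ on $C$.

Let $\dg I=\dg S$. A number $x$ enters no stock at a level $\geq x$. So there
is a largest $k=k(x)$ such that $x$ lies in a block $C$ of $\sigma_k$. We show
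by induction on $k$ that the value of $x$ converges. By $(*)$, $C$ is
eventually frozen, or is permanently reserved for a child visited only
finitely often, or is a coding block, or is the witness. Convergence is clear
unless $C$ is the witness and gets a target of the form $2y$. In that case
$y\notin C$, and Step~2 ensures that $y$ lies in no block of $\sigma_{k+1}$.
So either $k(y)<k$, or $k(y)=k$ and $y$ falls under a case already treated.
Hence the value of $y$ converges, and so does that of $x$. Thus $\beta$ is
$K$-recursive. The last claim of the lemma follows because $\sigma_k$ updates
its witness infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
It remains to check conditions (a)--(d) of Lemma~\ref{lem:criterion} for a new
type $p\in P_k$.

(a) Let $q$ be a successor of $p$. Every $q$-block contains a $p$-block and
$\beta$ is constant on it, so $\deg(\beta|U_q)\leq\dg b_p$. For new $q$
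nothing more is needed. For old $q$, the degree of $\beta|U_q$ is that of the
function which maps $m$ to the value of $\beta$ on the $m$-th $q$-block. If
$\dg I=\dg S$, this value is $\alpha(f_q(m))$. If $\dg I=\dg C$, it is
$\max\{\alpha(f_q(m)),t_m\}$, where $t_m$ is the first stage by which the
block has been received and $f_q(m)$ has converged. On the recursive set
$\{m:\alpha(f_q(m))\leq t_m\}$ both this value and $\alpha(f_q(m))$ can be
computed, and outside it they agree. So in both cases the degree is
$\deg(\alpha\circ f_q)=\dg b_q$.

(b) Let $N$ consist of all numbers which are ever frozen and the members of
the finitely many exceptional blocks in $(*)$. Then $N$ is r.e.\ and $\beta$
is partial-recursive on $N$. By $(*)$, the rest of $U_p$ is covered by the
sets $U_q$ of the successors of $p$.

(c) Let $\sigma_{k+1}=(i,Q)$. If $p\in Q$, then every $p$-block contained in a
block of $\sigma_{k+1}$ meets $W_k$. So each member of $U_p$ lies in $N$ or in
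a $p$-block which meets $W_k$. Hence $\deg(\beta|(U_p\cap W_k))=\dg b_p$.

Now let $p\notin Q$, and suppose that infinitely many $p$-blocks meet $W_k$
and stay live forever. Almost all of them are in the stock and are never
reserved for an earlier sibling of $\sigma_{k+1}$. The child $(i,Q\cup\{p\})$
is such a sibling. It is visited only finitely often, whereas $V_{k+1,i}$ is
infinite. So from some stage on it meets the first condition for readiness,
and also the second one for the type $p$. For the other types it meets the
second condition whenever $\sigma_{k+1}$ does. Then $\sigma_{k+1}$ is never
again the first ready child, a contradiction. Thus almost all members of
$U_p\cap W_k$ are eventually frozen and $\deg(\beta|(U_p\cap W_k))=\dg0$.

(d) Let $c\in D_k$ with $v(p)\not\leq v(c)\vee\dg a$, and let $U$ be the union
of the $U_r$ over the new $r\in P_k$ with $r\leq c$. Suppose that (d) fails.
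As $\dg b_r\leq\dg a^*$ for old $r$, we then have
$\dg b_p\leq\deg(\beta|U)\vee\dg a^*$. So there is a $\varphi_e$ with domain
$U_p$ such that
\begin{equation}\label{eq:reduction}
\beta(x)=\tau(\varphi_e(x))\quad\text{for all }x\in U_p,
\end{equation}
and all even values of $\varphi_e$ have the form $2y$ with $y\in U$.

Let $l$ be the level assigned to $(p,c,e)$. The assumption on $v(p)$ implies
$p^l\not\leq c^l\vee a^l$, so $\sigma_l$ has a task $(q,e)$. All types from
which a chain of successors leads to the new type $q$ are new. Hence the
witness $C$ of $\sigma_l$ is a union of blocks of $\sigma_k$ whose types are
exactly the $r\in P_k$ with $q\leq r^l$. These include $p$ and no $r\leq c$.
So $C$ meets $U_p$ and is disjoint from $U$. It follows that $C$ gets a target
$\varphi_e(x)$ with $x\in C\cap U_p$. By Lemma~\ref{lem:values} this
contradicts \eqref{eq:reduction}.
\end{proof}

\noindent
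Combining Theorem~\ref{thm:iso} with the isomorphism of Podzorov \cite{Pod07}
quoted after it, we obtain the following.

\begin{cor}
The semilattice of the incomplete r.e.\ many-one degrees is isomorphic to the
Rogers semilattice of a uniformly r.e.\ family.
\end{cor}

\noindent
Theorem~\ref{thm:iso} does not carry over to higher levels by relativisation,
because that would give the oracle to the reductions as well. So the following
case remains.

\begin{ques}
Is there an $n\geq2$ for which some nontrivial Rogers semilattice of level
$n+1$ is isomorphic to one of level $n$?
\end{ques}

\end{document}
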